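\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\CRS}{CRS}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{A short proof of the divisibility theorem for adding points on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Salter proved that for $n \ge 6$, a continuous rule adding $m$ new points to every configuration of $n$ points on the sphere can exist only if $n(n-1)(n-2)$ divides $m$. We give a short proof. It rests on one observation: the lift of a half-twist is trivial outside a canonical family of disjoint disks, each containing at most two of the original points. The same observation gives the theorem for $n=5$, the value that Chen and Salter left open.
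\end{abstract}

\maketitle

\section{Introduction}
Let $\Conf_n(S^2)$ be the space of $n$-element subsets of the sphere, and let $\Conf_{n,m}(S^2)$ be the space of pairs $(X,Y)$ of disjoint subsets with $|X| = n$ and $|Y|=m$. Forgetting $Y$ defines a fiber bundle
\[
P: \Conf_{n,m}(S^2) \to \Conf_n(S^2).
\]
A continuous section of $P$ is a rule that places $m$ \emph{new} points among any $n$ \emph{old} ones. This paper concerns the values of $m$ for which there is such a rule. The first restrictions were found by Gon\c calves and Guaschi \cite{GG}, who studied the induced map of spherical braid groups.

\begin{theorem}[Gon\c calves--Guaschi]\label{theorem:GG}
If $n \ge 4$ and $P$ has a section, then modulo $n(n-1)(n-2)$ the number $m$ is congruent to $0$, $(n-1)(n-2)$, $-n(n-2)$ or $-(n-2)$.
\end{theorem}

Chen and Salter \cite{CS} built sections for all $m$ in the zero residue class, and showed that all four residues occur when $n=4$. Their main result \cite[Theorem C]{CS} excludes the three nonzero residues when $n \ge 6$. Our first purpose is to give a short proof of it.

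\begin{maintheorem}[Chen--Salter]\label{theorem:main}
Let $n \ge 6$. If $P$ has a section, then $n(n-1)(n-2)$ divides $m$.
\end{maintheorem}

With one more lemma, the method reaches the remaining value of $n$. We know of no earlier proof of this case.

\begin{maintheorem}\label{theorem:five}
Let $n=5$. If $P$ has a section, then $60$ divides $m$.
\end{maintheorem}

Together with the construction of \cite[Theorem A]{CS}, this shows that for every $n \ge 5$ a section exists exactly when $n(n-1)(n-2)$ divides $m$. Our proofs use neither Theorem \ref{theorem:GG} nor any result of \cite{CS}.

A section makes the mapping class group of the old points act on the new points. We show that its finite subgroups act freely, and the divisibility follows by counting orbits. The key step is Proposition \ref{proposition:holes}, which places all the points in disjoint disks, called \emph{holes}, that are preserved by the lift of a given half-twist. If a rotation fixed a new point, the hole around that point would be preserved by a second rotation while containing neither of its poles.

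Several ingredients come from earlier work. The use of torsion goes back to \cite{GG}. From \cite{CS} we take the plan of playing the canonical reduction system of a lifted half-twist against a new point fixed by a rotation, and the proof of Proposition \ref{proposition:free} adapts the argument of their Case A.2. What we add is that the holes make one such argument suffice. The minimal counterexample, the transitivity lemma, the dual tree, the two lemmas on reducible sections and the division into cases in \cite[Sections 6--10]{CS} are no longer needed. Holes are a spherical version of the outermost reduction curves of a braid \cite{GW}, in the form used in \cite{HS}. Showing that the image of a half-twist is periodic outside such curves is a familiar step in the study of homomorphisms of braid groups; see \cite{CKM, DHMS}, and \cite{Cas} for related arguments.

\para{Contents of the paper} Sections \ref{section:mod} and \ref{section:CRS} collect standard facts on mapping class groups. Theorem \ref{theorem:main} is proved in Sections \ref{section:holes} and \ref{section:free}, and Theorem \ref{theorem:five} in Section \ref{section:five}.

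\section{The mapping class group of the sphere}\label{section:mod}
This section fixes notation and translates the problem into one about mapping classes. Throughout the paper $n \ge 5$.

\subsection{Curves and disks}
Let $Z \subset S^2$ be a finite set of at least three \emph{marked points}, and let $\Mod(S^2,Z)$ be the group of isotopy classes of orientation-preserving homeomorphisms of the pair $(S^2,Z)$. A \emph{curve} is an isotopy class of simple closed curves in $S^2 \setminus Z$ with at least two marked points on each side. A \emph{disk} is either one of the two closed sides of a curve, or a single marked point (regarded as having no boundary). We write $|D|$ for the number of marked points in $D$.

To compare disks, we draw curves as geodesics in a complete finite-area hyperbolic metric on $S^2 \setminus Z$. Inclusion and disjointness of disks do not depend on the metric, and are preserved by $\Mod(S^2,Z)$. Two curves \emph{cross} if they are distinct and their geodesics meet. We use two elementary facts.
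\begin{enumerate}[(D1)]
\item Two disks whose boundaries do not cross are disjoint, are nested, or cover $S^2$.
\item Nested disks with the same number of marked points are equal.
\end{enumerate}

\subsection{Torsion}
\begin{lemma}\label{lemma:poles}
A nontrivial $f \in \Mod(S^2,Z)$ of finite order is represented, in a suitable coordinate, by a rotation. Its two fixed points, the \emph{poles} of $f$, are also the poles of every nontrivial power of $f$. Each disk preserved by $f$ contains exactly one pole. In particular, $f$ fixes at most two marked points.
\end{lemma}
\begin{proof}
By Nielsen realization \cite[Theorem 7.1]{FM}, $f$ is represented by a finite-order isometry of some hyperbolic metric as above. This extends to a conformal automorphism of the sphere, which is a rotation in a suitable coordinate. If $f$ preserves a side of a curve, then the rotation preserves both sides of the geodesic. Each side contains a pole by Brouwer's theorem. No pole lies on the geodesic, since a nontrivial rotation does not preserve a half-disk centered at a pole.
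\end{proof}

Let $X = \{x_1, \dots, x_n\}$ be the set of old points, and put $G = \Mod(S^2,X)$. For $k \in \{n,n-1,n-2\}$, the \emph{$k$-gon model} of $(S^2,X)$ has $x_j = e^{2\pi i j/k}$ for $1 \le j \le k$, with $x_n = \infty$ if $k \le n-1$, and $x_{n-1} = 0$ if $k = n-2$. In this model, $\alpha \in G$ denotes the rotation $z \mapsto e^{2\pi i/k}z$. The following fact is classical; compare \cite{Mur}.

\begin{lemma}\label{lemma:model}
Given a nontrivial $g \in G$ of finite order, one can identify $(S^2,X)$ with one of the three models so that $g$ is a power of $\alpha$.
\end{lemma}
\begin{proof}
Represent $g$ by a rotation of order $d$ about $0$ and $\infty$. If only one pole is an old point, let it be $\infty$. The $k$ old points that are not poles form orbits of size $d$. Slide these orbits equivariantly onto the $k$th roots of unity.
\end{proof}

\subsection{Half-twists}
An arc joining two old points and avoiding the others determines a \emph{half-twist} in $G$, which exchanges its endpoints. All half-twists are conjugate, and half-twists about disjoint arcs commute. An embedded path through $x_1, \dots, x_n$ gives half-twists $\sigma_1, \dots, \sigma_{n-1}$, where $\sigma_i$ exchanges $x_i$ and $x_{i+1}$. For any such path, the element
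\begin{equation}\label{equation:beta}
\beta = \sigma_1 \cdots \sigma_{n-3}\,\sigma_{n-2}^2
\end{equation}
has order $n-2$ and fixes $x_{n-1}$ and $x_n$. Indeed, it permutes $x_1, \dots, x_{n-2}$ cyclically, and $\beta^{n-2}$ is the full twist on $x_1, \dots, x_{n-1}$ (see \cite[Section 9.2]{FM}), which is trivial in $G$.

\subsection{From sections to mapping classes}
Suppose from now on that $P$ has a section. Let $Y$ be the set of new points that it assigns to $X$, and put $Z = X \cup Y$.

\begin{lemma}\label{lemma:lift}
There is a homomorphism $s: G \to \Mod(S^2,Z)$ such that each $s(g)$ preserves $X$ and becomes $g$ when $Y$ is forgotten.
\end{lemma}
\begin{proof}
Point-pushing gives a surjection $\pi_1(\Conf_n(S^2)) \to G$ whose kernel has order two \cite[Section 9.1]{FM}. Applying the section before pushing lifts it to a homomorphism $\pi_1(\Conf_n(S^2)) \to \Mod(S^2,Z)$. The image of that kernel consists of finite-order classes fixing all $n$ old points, so it is trivial by Lemma \ref{lemma:poles}.
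\end{proof}

Below, curves and disks are those of $(S^2,Z)$. The group $G$ acts on them, and on $Z$, through the injective map $s$, which we usually omit from the notation. The poles of a torsion element $g \in G$ are those of $s(g)$.

\section{Canonical reduction systems}\label{section:CRS}
Here we state the part of Nielsen--Thurston theory that we need. A \emph{reduction system} for a mapping class $f$ is an $f$-invariant set of pairwise non-crossing curves. The \emph{canonical reduction system} $\CRS(f)$ is the intersection of all the maximal ones. It has the following properties.
\begin{enumerate}[(C1)]
\item $\CRS(gfg^{-1}) = g(\CRS(f))$.
\item If $f$ and $g$ commute, then no curve of $\CRS(f)$ crosses a curve of $\CRS(g)$.
\item If $f$ preserves a component $R$ of $S^2 \setminus (Z \cup \CRS(f))$, then the class it induces on the punctured sphere $R$ has finite order or is pseudo-Anosov.
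\end{enumerate}
Property (C1) is immediate. For (C2), note that $\CRS(f)$ is a reduction system for $g$ by (C1), so it lies in a maximal one, which contains $\CRS(g)$. Property (C3) is \cite[Theorem C]{BLM}; see also \cite[Corollary 13.3]{FM}. We also use the following theorem \cite{McC, Iva}.
\begin{enumerate}[(C1)]
\setcounter{enumi}{3}
\item The centralizer of a pseudo-Anosov mapping class is virtually cyclic.
\end{enumerate}

\section{Proof of Theorem \ref{theorem:main}: The holes of a half-twist}\label{section:holes}
In this section we describe the lift of a half-twist. Call a disk \emph{small} if it contains at most two old points. Since $n \ge 5$, two small disks never cover $S^2$. By (D1), small disks whose boundaries do not cross are therefore disjoint or nested.

\begin{definition}[Holes]
Let $\sigma \in G$ be a half-twist. Consider the marked points together with the small disks bounded by curves of $\CRS(s(\sigma))$. The maximal members of this family are the \emph{holes} of $\sigma$.
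\end{definition}

The holes of $\sigma$ are pairwise disjoint, and every marked point lies in one of them.

\begin{proposition}\label{proposition:holes}
Let $\sigma \in G$ be a half-twist.
\begin{enumerate}[(a)]
\item Each $g \in G$ carries the holes of $\sigma$ to the holes of $g\sigma g^{-1}$.
\item If a half-twist $\tau$ commutes with $\sigma$, then a hole of $\sigma$ and a hole of $\tau$ are disjoint or nested.
\item $\sigma$ preserves each of its holes.
\item The two old points exchanged by $\sigma$ lie in one hole. No other hole contains two old points.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts (a) and (b) follow from (C1) and (C2). For the rest we may take $\sigma = \sigma_1$. Put $\mathscr C = \CRS(s(\sigma_1))$. The group $\langle \sigma_3, \dots, \sigma_{n-1} \rangle$ commutes with $\sigma_1$, so it preserves $\mathscr C$ and permutes the holes. It fixes $x_1$ and $x_2$, and induces every permutation of $x_3, \dots, x_n$.

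Suppose that $c \in \mathscr C$ has at least two old points on each side, and that it separates $x_i$ from $x_j$ for some $i,j \ge 3$. Choose $g$ in this group inducing the transposition $(x_i\ x_j)$ on $X$. Each side of $g(c)$ then shares an old point with each side of $c$. So $g(c)$ crosses $c$, which is impossible because both lie in $\mathscr C$. Hence every curve of $\mathscr C$ has a side containing either at most one old point, or exactly the old points $x_1,x_2$. This is its only small side. It follows that every curve of $\mathscr C$ lies in a hole, and that each of $x_3, \dots, x_n$ is the only old point in its hole.

The complement $R$ of the holes is thus a component of $S^2 \setminus (Z \cup \mathscr C)$. It is a sphere with one puncture for each hole, and it is preserved by everything that commutes with $\sigma_1$. Let $f \in \Mod(R)$ be the class induced by $\sigma_1$.

The classes induced on $R$ by $\sigma_3^2$ and $\sigma_4^2$ commute with $f$, and they fix the four distinct holes containing $x_1,x_3,x_4,x_5$. Fill in all the other holes. On mapping classes this has the same effect as forgetting every marked point except $x_1,x_3,x_4,x_5$. By Lemma \ref{lemma:lift}, the two classes become Dehn twists about two curves that meet twice in a four-punctured sphere. These twists generate a free group of rank two \cite[Theorem 3.14]{FM}. So the centralizer of $f$ is not virtually cyclic, and $f$ has finite order by (C3) and (C4).

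As $f$ fixes the three punctures corresponding to $x_3,x_4,x_5$, it is trivial by Lemma \ref{lemma:poles}. This proves (c). Since $\sigma_1$ exchanges $x_1$ and $x_2$, these points share a hole, which completes (d).
\end{proof}

\section{Proof of Theorem \ref{theorem:main}: Torsion acts freely}\label{section:free}
We now apply Proposition \ref{proposition:holes} to the sides of a regular polygon.

\begin{proposition}\label{proposition:free}
If $n \ge 6$, then no nontrivial element of finite order in $G$ fixes a new point.
\end{proposition}
\begin{proof}
Suppose that such an element fixes $y \in Y$. By Lemma \ref{lemma:model} we may take it to be a power of the rotation $\alpha$ in the $k$-gon model, and by Lemma \ref{lemma:poles} the point $y$ is a pole of $\alpha$. For $k=n-2$ both poles are old points, so $k$ is $n$ or $n-1$.

For $1 \le i \le k-1$, let $\sigma_i$ be the half-twist about the side $[x_i,x_{i+1}]$ of the $k$-gon. If $k=n-1$, let $\sigma_{n-1}$ be the half-twist about the radial ray from $x_{n-1}$ to $x_n = \infty$. Let $E_i$ be the hole of $\sigma_i$ that contains $y$. For $i \le k-2$ we have $\alpha\sigma_i\alpha^{-1} = \sigma_{i+1}$, so Proposition \ref{proposition:holes}(a) gives
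\begin{equation}\label{equation:shift}
\alpha(E_i) = E_{i+1} \quad (1 \le i \le k-2), \qquad \text{and hence} \qquad |E_1| = \dots = |E_{k-1}|.
\end{equation}

Since $n \ge 6$, we have $k \ge 5$; this is the only use of the hypothesis. The half-twists $\sigma_3$ and $\sigma_4$ commute with $\sigma_1$, so $E_3$ and $E_4$ are each nested with $E_1$ by Proposition \ref{proposition:holes}(b). By \eqref{equation:shift} and (D2), $E_1 = E_3 = E_4$. Call this disk $E$. Then $\alpha(E) = \alpha(E_3) = E_4 = E$, and so $E_i = E$ for all $i \le k-1$.

By Proposition \ref{proposition:holes}(c), $E$ is preserved by $\sigma_1, \dots, \sigma_{n-2}$, and hence by the element $\beta$ of \eqref{equation:beta}. It therefore contains a pole of $\beta$, that is, $x_{n-1}$ or $x_n$. But $E$ contains no old point. It misses the orbit $\{x_1, \dots, x_k\}$ because it is small and $\alpha$-invariant. If $k = n-1$, it misses the pole $x_n$ of $\alpha$ because it contains the other pole $y$.
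\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By Proposition \ref{proposition:free}, every finite subgroup of $G$ acts freely on $Y$, so its order divides $m$. In the $(n-1)$-gon model, $\alpha$ has order $n-1$. In the other two models, $\alpha$ and $z \mapsto 1/z$ generate dihedral subgroups of orders $2n$ and $2(n-2)$. Since $\gcd(n,n-2)$ divides $2$, the product $n(n-2)$ divides $\lcm(2n,2(n-2))$, and hence divides $m$. Finally, $n-1$ is coprime to $n(n-2)$.
\end{proof}

\section{Five points}\label{section:five}
In this section $n=5$. The one case not covered above is a rotation of order four, and we treat it with the following lemma.

\begin{lemma}\label{lemma:five}
Let $\sigma$ be the half-twist about an arc, and let $\tau,\tau'$ be the half-twists about the two edges of an embedded path that passes through the other three old points and is disjoint from the arc. If a hole $E$ of $\sigma$ contains a hole of $\tau$ and a hole of $\tau'$, then $E$ contains the endpoints of the arc.
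\end{lemma}
\begin{proof}
Each of $\sigma,\tau,\tau'$ permutes the holes of $\sigma$ and preserves a disk contained in $E$, by Proposition \ref{proposition:holes}(a) and (c). So each preserves $E$, and so does $\iota = \tau\tau'\tau\sigma^{-1}$. In $G$, both $(\tau\tau'\tau)^2$ and $\sigma^2$ are the Dehn twist about the curve separating the arc from the path. Thus $\iota$ is an involution commuting with $\sigma$. It exchanges the endpoints of the arc and fixes the middle vertex $x$ of the path. It therefore preserves the hole containing those endpoints and the hole containing $x$. These two holes use up both poles of $\iota$, so $E$ is one of them. The hole containing $x$ is moved by $\tau$, by Proposition \ref{proposition:holes}(d), so it is not $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:five}]
The count in the proof of Theorem \ref{theorem:main} is valid for $n=5$, so it is enough to extend Proposition \ref{proposition:free}. We keep the notation of its proof, which already covers $k=3$ and $k=5$. Let $k=4$, so that the poles of $\alpha$ are $x_5$ and $y$. By \eqref{equation:shift} and Proposition \ref{proposition:holes}(b), we have $E_1 = E_3$ and $|E_1| = |E_2|$, and $E_4$ is nested with each of $E_1$ and $E_2$.

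If $|E_4| \le |E_1|$, then $E_1$ contains $E_3$ and $E_4$. Lemma \ref{lemma:five} gives $x_1,x_2 \in E_1$. As $E_1 = E_3 = \alpha^2(E_1)$, this disk also contains $x_3$ and $x_4$, so it is not small.

Hence $|E_4| > |E_1|$, and $E_4$ contains $E_1$ and $E_2$. Lemma \ref{lemma:five} gives $x_4,x_5 \in E_4$, so $E_4$ contains both poles of $\alpha^2$. Let $\delta$ be the half-twist about the diagonal $[x_1,x_3]$ of the square, and let $D$ be its hole containing $x_1$ and $x_3$. The rotation $\alpha^2$ preserves the diagonal, so it preserves $D$. Thus $D$ contains a pole of $\alpha^2$, and so meets $E_4$. The diagonal is disjoint from the ray defining $\sigma_4$, so $D$ and $E_4$ are nested. The larger of these two holes contains $x_1,x_3,x_4,x_5$, contradicting its smallness.
\end{proof}

\end{document}
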